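# Necessary and sufficient conditions for the existence of Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a quasi-separated scheme over an arbitrary base $S$. We show that the Hilbert functor of $n$ points of $\operatorname{Proj}(\mathcal R)$ over $S$ is a scheme for every quasi-coherent graded $\mathcal O_X$-algebra $\mathcal R$ if and only if $X$ is separated over $S$ and each orbit of the symmetric group in $X^n$ lies in an affine open set. The case $X=S$ is the theorem of Gustavsen, Laksov and Skjelnes. The criterion holds for some smooth families to which the earlier existence theorems do not apply.

Over a separably closed field we prove that the Hilbert functor of $n$ points of $X$ itself is a scheme precisely when $X$ is separated and any $n$ points of $X$ lie in an affine open set.

*Keywords.* Hilbert scheme of points, algebraic space, Chevalley–Kleiman property.

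*Mathematics Subject Classification.* Primary 14C05. Secondary 14A15, 14A20.

## Introduction

This note is concerned with the question of when the Hilbert functor $\mathcal Hilb^n_{X/S}$ of $n$ points is represented by a scheme. Gustavsen, Laksov and Skjelnes [GLS] proved that it is when $X=\operatorname{Proj}(\mathcal R)$ for a quasi-coherent graded $\mathcal O_S$-algebra $\mathcal R$. Rydh [R] extended this to schemes in which every finite set lies in an affine open set, and showed that for every separated $X$ the functor is an algebraic space. The most general sufficient condition that we know in the literature (see [SP, Tag 0B9A]) is:

**(A$_n$)** *$X$ is separated over $S$, and every set of at most $n$ points of a fibre lies in an affine open subset of $X$.*

We replace it by a condition on the $n$-fold product $X^n$ over $S$, familiar from the construction of quotients by finite groups:

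**(O$_n$)** *$X$ is separated over $S$, and every orbit of the symmetric group $\mathfrak S_n$ in $X^n$ lies in an affine open subset of $X^n$.*

Our main result, Theorem 3.4, says that for every quasi-separated morphism $X\to S$, *condition* (O$_n$) *is necessary and sufficient for $\mathcal Hilb^n_{\operatorname{Proj}(\mathcal R)/S}$ to be a scheme for all quasi-coherent graded $\mathcal O_X$-algebras $\mathcal R$.* In particular (O$_n$) implies that $\mathcal Hilb^n_{X/S}$ is a scheme. This gives Hilbert schemes that cannot be obtained by gluing those of the affine open subsets of $X$. In Section 5 we construct a smooth family of surfaces, with generic fibre $\mathbf P^2$, that satisfies (O$_n$) for all $n$ and (A$_n$) for no $n\ge3$.

We also show that in many classical situations there are no such new Hilbert schemes. *For a quasi-separated scheme $X$ over a separably closed field, $\mathcal Hilb^n_X$ is a scheme if and only if* (A$_n$) *holds.* The same is true for normal varieties over any field, and for smooth proper families with geometrically connected fibres over a regular base (Theorems 4.2 and 4.4). Consequently a normal variety has all its Hilbert schemes of points if and only if it is quasi-projective.

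Two examples in Section 6 mark the limits of these results. Over every field that is not separably closed, (A$_2$) fails to be necessary. Moreover, for a single separated $X$ over an arbitrary base, (O$_n$) is necessary when $n\le2$, but not for any $n\ge3$. For $n\geq 3$ we do not obtain a criterion for a single $X$ in that generality.

The existence proof rests on ordering the points of the universal family. This gives a finite cover of the Hilbert space, on which the charts of [GLS] provide a sheaf that is ample relative to $X^n$. Necessity is proved by cutting an affine neighbourhood of an orbit with a general slice. In both directions we descend affine neighbourhoods along finite morphisms by a theorem of Kollár and Gross.

## 1. Affine neighbourhoods of finite sets

We begin by fixing terminology and stating the earlier results on which we build.

**1.1 Notation.** Let $n\ge1$. For an $S$-scheme $T$, the set $\mathcal Hilb^n_{X/S}(T)$ consists of the closed subschemes of $X\times_ST$ that are finite and locally free of rank $n$ over $T$. *Representable* will always mean representable by a scheme.

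An *affine neighbourhood* of a finite subset of an algebraic space is an open subspace that contains it and is an affine scheme. A scheme is *AF* if all its finite subsets have affine neighbourhoods. Such a scheme is separated.

By prime avoidance, $\operatorname{Proj}(R)$ is AF for every graded ring $R$, and so is every scheme with an ample invertible sheaf. The property passes to open and closed subschemes, to disjoint unions, and to finite products over an affine base. A scheme that is affine over an AF scheme is AF. By Zariski's Main Theorem, so is a scheme that is quasi-finite and separated over an AF scheme.

In particular, an affine neighbourhood of a finite set can be shrunk into any open set containing that set. Hence (A$_n$) and (O$_n$) are local on $S$, and (A$_n$) implies (O$_n$). Representability is also local on $S$, so in the proofs we take $S$ to be affine.

**1.2 Earlier results.** We use the following three theorems.

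1. ([GLS, Theorem 5.4]) When $X=\operatorname{Spec}(R)$ and $S$ are affine, $\mathcal Hilb^n_{X/S}$ is a scheme. It is covered by affine open subschemes, each of which is the locus where $n$ given elements of $R$ form a basis of the universal quotient.
2. ([R, Theorem 4.1]) When $X$ is separated over $S$, the functor $\mathcal Hilb^n_{X/S}$ is an algebraic space separated over $S$.
3. ([Gr, Theorem B]; see [K, Corollary 48] for the excellent case) Let $Y\to X$ be a finite surjective morphism to a quasi-compact and quasi-separated algebraic space. Then $X$ is an AF scheme if and only if $Y$ is.

**1.3 Lemma.** *Let $f:Y\to X$ be a finite surjective morphism of separated algebraic spaces. A finite subset $F$ of $X$ has an affine neighbourhood if and only if $f^{-1}(F)$ has one.*

*Proof.* One implication holds because $f$ is affine. Conversely, let $V$ be an affine neighbourhood of $f^{-1}(F)$. Choose a quasi-compact open $U$ with $F\subseteq U\subseteq X\setminus f(Y\setminus V)$. Then $f^{-1}(U)$ is open in $V$, hence AF, and $U$ is AF by 1.2(3). ∎

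## 2. Representing the Hilbert functor

In this section we prove that (O$_n$) implies representability. Throughout, $X$ is separated over $S$.

**2.1 Ordering the points.** Let $H$ be the algebraic space $\mathcal Hilb^n_{X/S}$, let $Z\to H$ be the universal family, and let $\mathcal E$ be the direct image of $\mathcal O_Z$. A *listing* of a finite scheme of length $n$ over an algebraically closed field is an $n$-tuple of its points in which each point occurs as many times as the length of its local ring.

Complete flags of ideals in $\mathcal E$ form a closed subspace $Q$ of the flag bundle of $\mathcal E$. The action of $\mathcal E$ on the $n$ invertible quotients of such a flag defines $n$ sections of $Z$. We obtain an $H$-morphism
$$Q\to Z\times_H\cdots\times_HZ\subseteq H\times_SX^n .$$
Its image is closed, since $Q$ is proper over $H$. We denote the image, with its reduced structure, by $H'$. For the affine plane this is Haiman's isospectral Hilbert scheme [Hai].

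Over an algebraically closed field, a complete flag of ideals is a composition series, and composition series of the local factors can be interlaced in any order. Thus the geometric points of $H'$ are the pairs consisting of a subscheme and one of its listings. It follows that $H'\to H$ is finite and surjective, and that each of its fibres maps into a single orbit in $X^n$.

For an open subset $W$ of $X^n$ we write $H'_W$ for its inverse image in $H'$.

**2.2 Proposition.** *If $W\subseteq X^n$ is affine and open, then $H'_W$ is an AF scheme. In particular $H'$ is a scheme.*

*Proof.* Let $\mathcal L$ be the pull-back of $\det\mathcal E$ to $H'$, and let $p\in W$. Partition $\{1,\dots,n\}$ into sets $I_1,\dots,I_r$ according to equality of the coordinates of $p$ in $X(\kappa(p))$. Let $U_c\subseteq X$ be an affine neighbourhood of the coordinate corresponding to $I_c$.

The diagonals of $X^n$ are closed. Hence $p$ has an affine neighbourhood $N\subseteq W$ that avoids the diagonals $\mathrm{pr}_i=\mathrm{pr}_j$ for $i,j$ in different parts, and satisfies $\mathrm{pr}_i(N)\subseteq U_c$ for $i\in I_c$. Put
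$$P=N\times_S\mathcal Hilb^{|I_1|}_{U_1/S}\times_S\cdots\times_S\mathcal Hilb^{|I_r|}_{U_r/S}.$$
Let $P'\subseteq P$ be the locus where $(\mathrm{pr}_i)_{i\in I_c}$ is a listing of the $c$-th subscheme for each $c$. It is closed by 2.1, and we give it the reduced structure.

Over $P'$ the $r$ universal families are pairwise disjoint. They are closed in $X\times_SP'$ because they are finite over $P'$. Their union defines a morphism $P'\to H'_N$.

Conversely, over $H'_N$ the family $Z$ is covered by the $n$ tautological sections, and sections from different parts are disjoint. So $Z$ splits into $r$ open and closed subspaces. The $c$-th has rank $|I_c|$ and maps into $U_c$. This defines the inverse morphism, and therefore $H'_N\cong P'$.

Under this isomorphism $\mathcal L$ is the tensor product of the determinants of the $r$ universal quotients. Each chart in 1.2(1) is the non-vanishing locus of a section of such a determinant. Consequently $H'_N$ is a scheme covered by affine non-vanishing loci of sections of $\mathcal L$. As $p$ was arbitrary, $H'_W$ is a scheme.

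Let $V\subseteq H'_W$ be quasi-compact and open. Each $V\cap H'_N$ is quasi-compact, separated, and covered by quasi-affine non-vanishing loci of sections of $\mathcal L$, so $\mathcal L$ is ample on it. Thus $\mathcal L|_V$ is ample relative to the affine scheme $W$, and $V$ is AF. Every finite subset of $H'_W$ lies in such a $V$. ∎

**2.3 Proposition.** *Assume that $X$ satisfies* (O$_n$). *Then $\mathcal Hilb^n_{X/S}$ is representable. Moreover, $Y=\operatorname{Proj}(\mathcal R)$ satisfies* (O$_n$) *for every quasi-coherent graded $\mathcal O_X$-algebra $\mathcal R$.*

*Proof.* The fibre of $H'$ over a point $h\in H$ maps into one orbit, so it lies in $H'_W$ for some affine $W$. By Proposition 2.2 it has an affine neighbourhood, and by Lemma 1.3 so does $h$. Hence $H$ is a scheme.

The scheme $Y$ is separated over $S$. An orbit in $Y^n$ maps to an orbit in $X^n$, which has an affine neighbourhood $W$. The inverse image of $W$ in $Y^n$ is the product over $W$ of the schemes $\operatorname{Proj}(\mathrm{pr}_i^*\mathcal R|_W)$. It is therefore AF, and the orbit has an affine neighbourhood. ∎

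## 3. The criterion over an arbitrary base

In Section 2 we showed that (O$_n$) is sufficient. We now recover both of its parts from representability. The first lemma adapts the non-effective deformations of Lundkvist and Skjelnes [LS] to arbitrary $n$ and to non-noetherian schemes.

**3.1 Lemma.** *Let $X\to S$ be quasi-separated. Assume either that $\mathcal Hilb^n_{\mathbf A^1_X/S}$ is representable, or that $S$ is the spectrum of a field $k$ and $\mathcal Hilb^n_{X/S}$ is representable. Then $X$ is separated over $S$.*

*Proof.* Suppose not. By the valuative criterion there are a valuation ring $V$ over $S$ and distinct $S$-morphisms $f,g:\operatorname{Spec}(V)\to X$ that agree at the generic point. They cannot factor through a common affine open subset, so $X$ has a non-closed point.

In the second case the residue field of that point is transcendental over $k$. Hence $X(\Omega)$ is infinite for some field extension $\Omega$ of $k$. We may assume that $V$ contains $\Omega$. Indeed, localize $V\otimes_k\Omega$ at a prime over the maximal ideal of $V$, divide by a minimal prime, and take a dominating valuation ring. The result is faithfully flat over $V$, so $f$ and $g$ remain distinct.

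In both cases the equalizer of $f$ and $g$ is a quasi-compact subscheme containing the generic point. It is therefore $\operatorname{Spec}(V[1/t])$ for a nonzero nonunit $t$. Localize at the prime $\sqrt{(t)}$ and complete $t$-adically. We may then assume that $V$ is complete of rank one. Considered as sections of $X_V$, the morphisms $f$ and $g$ have different values at the closed point, since otherwise they would factor through a common affine open set.

We define a scheme $Y$ and a $V$-morphism $j:Z\to Y_V$ as follows.

- In the first case, $Y=\mathbf A^1_X$ and $Z=\operatorname{Spec}(V[u]/(u^n))$, with $j=(f,u)$.
- In the second case, $Y=X$ and $Z$ is a disjoint union of $n$ copies of $\operatorname{Spec}(V)$. The morphism $j$ is given by $f$ and by $n-1$ distinct elements of $X(\Omega)$ whose values at the closed point differ from those of $f$ and $g$.

The image of $j$ contains the generic point of the section $(g,0)$, respectively $g$, but not its closed point. So the image is not closed.

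On the other hand, the reduction of $j$ modulo $t^m$ is an immersion whose image is a finite set of rational points of the closed fibre. It is thus a closed immersion. We obtain compatible morphisms from the one-point schemes $\operatorname{Spec}(V/t^m)$ to the scheme $\mathcal Hilb^n_{Y/S}$. They factor through one affine open subset, so they come from a $V$-point. This is a closed immersion $j':Z'\to Y_V$ with the same reductions as $j$.

Since $Z$ and $Z'$ are finite and free over the complete ring $V$, the identifications of their reductions give an isomorphism $Z\cong Z'$. On each local component, $j$ and $j'$ factor through a common affine open set and agree modulo all $t^m$. Hence $j=j'$, which is a contradiction. ∎

**3.2 Lemma.** *Let $X$ be separated over $S$, and let $C^n(X)\subseteq X^n$ be the complement of the diagonals. If $\mathcal Hilb^n_{X/S}$ is representable, then every orbit in $C^n(X)$ has an affine neighbourhood.*

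*Proof.* Taking the union of $n$ disjoint sections defines an $\mathfrak S_n$-invariant morphism $C^n(X)\to\mathcal Hilb^n_{X/S}$. Its base change along a family $Z\to T$ is the scheme of $T$-isomorphisms $\coprod_{i=1}^nT\to Z$, which is affine over $T$. So the morphism is affine, and we take the inverse image of an affine neighbourhood of the image of the orbit. ∎

**3.3 Lemma.** *Let $F$ be a finite set of points of a separated scheme $Y$, all of the same residue characteristic. If the set of generic points of the fibres $\mathbf A^m_{\kappa(y)}$, for $y\in F$, has an affine neighbourhood in $\mathbf A^m_Y$, then $F$ has one in $Y$.*

*Proof.* By induction we may assume that $m=1$. Let $W$ be the given neighbourhood. Only finitely many points of $\mathbf A^1_Y$ over $F$ lie outside $W$, and each is a zero of at most one monic irreducible polynomial over the prime field. Hence there is a monic $g\in\mathbf Z[t]$ of positive degree that vanishes at none of them.

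The zero scheme $Y'\subseteq\mathbf A^1_Y$ of $g$ is finite and surjective over $Y$. The set $W\cap Y'$ is an affine neighbourhood of the inverse image of $F$, so Lemma 1.3 applies. ∎

We can now prove the main result.

**3.4 Theorem.** *Let $X\to S$ be a quasi-separated morphism of schemes and let $n\ge1$. The following are equivalent.*

1. *$X$ is separated over $S$, and every $\mathfrak S_n$-orbit in $X^n$ has an affine neighbourhood.*
2. *$\mathcal Hilb^n_{\operatorname{Proj}(\mathcal R)/S}$ is representable for every quasi-coherent graded $\mathcal O_X$-algebra $\mathcal R$.*
3. *$\mathcal Hilb^n_{\mathbf A^1_X/S}$ is representable.*

*These conditions imply that $\mathcal Hilb^n_{X/S}$ is representable. When $X$ is separated over $S$ and $n\le2$, the converse holds.*

*Proof.* By Proposition 2.3, condition (1) implies (2) and the representability of $\mathcal Hilb^n_{X/S}$. Condition (3) is the case $\mathcal R=\mathcal O_X[t,u]$ of (2), with $\deg t=0$ and $\deg u=1$.

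Assume (3). Then $X$ is separated by Lemma 3.1. Let $F\subseteq X^n$ be an orbit. The generic points of the fibres of $(\mathbf A^1_X)^n=\mathbf A^n_{X^n}$ over $F$ form an orbit in $C^n(\mathbf A^1_X)$. This orbit has an affine neighbourhood by Lemma 3.2, so $F$ has one by Lemma 3.3. This proves (1).

When $n\le2$, every orbit outside $C^n(X)$ is a single point. The last assertion thus follows from Lemma 3.2. ∎

## 4. The Hilbert functor over fields and in proper families

In this section we give hypotheses under which representability of the single functor $\mathcal Hilb^n_{X/S}$ forces (A$_n$). Under these hypotheses the charts of [GLS] cover the Hilbert scheme whenever it exists.

**4.1 Lemma.** *Let $S$ be the spectrum of a noetherian henselian local ring, for example a field, with closed point $s$. Let $X$ and $Y$ be separated and of finite type over $S$, with $Y$ flat and $Y_s$ geometrically irreducible. If a finite subset $E$ of the closed fibre of $X\times_SY$ has an affine neighbourhood in $X\times_SY$, then its projection $F$ has one in $X$.*

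*Proof.* Let $W$ be an affine neighbourhood of $E$. Each point of $E$ specializes to a closed point lying in $W$. Since open sets are stable under generization, we may assume that the points of $E$, and hence of $F$, are closed.

For $x\in F$, the set $W$ meets the irreducible scheme $x\times_sY_s$. The complement of $W$ in this scheme has smaller dimension than $Y_s$, so its image under the finite projection to $Y_s$ is a proper closed subset. Remove these finitely many subsets from $Y$. We obtain an open subscheme $Y^\circ$, faithfully flat over $S$, such that $x\times_sY^\circ_s\subseteq W$ for all $x\in F$.

There is an $S$-morphism $S'\to Y^\circ$ with $S'$ quasi-finite and faithfully flat over $S$ [EGA, IV 17.16.2]. Since $S$ is henselian, we can replace $S'$ by its localization at a point over $s$, which is finite and surjective over $S$. The inverse image of $W$ in $X\times_SS'$ is affine and contains all points over $F$. We conclude by Lemma 1.3. ∎

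**4.2 Theorem.** *Let $X$ be a quasi-separated scheme over a field $k$. Assume one of the following.*

1. *The field $k$ is separably closed.*
2. *$X$ is locally of finite type, and is either normal or geometrically irreducible.*

*Then $\mathcal Hilb^n_{X/k}$ is representable if and only if $X$ is separated and every set of at most $n$ points of $X$ has an affine neighbourhood.*

*Proof.* Only necessity remains to be proved. By Lemmas 3.1 and 3.2, $X$ is separated and all orbits in $C^n(X)$ have affine neighbourhoods. We use only these two properties. Let $F$ be a set of at most $n$ points. Passing to an open subscheme containing $F$, we may assume that $X$ is quasi-compact.

In the normal case of (2) we treat the connected components separately, and so assume that $X$ is integral. The algebraic closure $k'$ of $k$ in the function field lies in $\Gamma(X,\mathcal O_X)$, and $X$ is geometrically irreducible over $k'$. The scheme $C^n(X)$ formed over $k'$ is closed in the one formed over $k$. We may thus replace $k$ by $k'$, which reduces the normal case to the geometrically irreducible one.

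If $X(\Omega)$ has fewer than $n$ elements for every field extension $\Omega$, then $X$ is finite and discrete, hence affine. Otherwise there is a point $p\in C^n(X)$ whose projections $x_1,\dots,x_n$ include all points of $F$. It therefore suffices to prove the following statement.

*If the orbit of a point $p\in X^n$ has an affine neighbourhood $W$, then the set $\{x_1,\dots,x_n\}$ of its projections has one.*

In case (1), write $X$ as a limit of separated $k$-schemes $X_\lambda$ of finite type, with affine transition maps. For large $\lambda$ the set $W$ is the inverse image of an affine open subset of $X_\lambda^n$ ([TT, C.6, C.7, C.9] and [EGA, IV 8.2.11]). As $X\to X_\lambda$ is affine, it suffices to prove the statement for $X_\lambda$. In all cases we may now assume that $X$ is of finite type and that its irreducible components are geometrically irreducible.

Let $T$ be a component containing one of the $x_i$, say $x_1$. Choose components $T_i\ni x_i$, taking $T_i=T$ whenever $x_i\in T$. For each $i$ with $x_i\in T$, the transposition $(1\,i)$ carries $p$ to a point of $T\times(T_2\times\cdots\times T_n)$ with first projection $x_i$. All these points lie in $W$. By Lemma 4.1 the set $T\cap\{x_1,\dots,x_n\}$ has an affine neighbourhood in $T$.

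The disjoint union of the components is finite and surjective over $X$, so Lemma 1.3 finishes the proof. ∎

**4.3 Corollary.** *Let $X$ be locally of finite type over an arbitrary field $k$.*

1. *$\mathcal Hilb^n_{X/k}$ is representable for infinitely many $n$ if and only if $X$ is AF.*
2. *If $X$ is normal, separated, of finite type and not quasi-projective, then $\mathcal Hilb^n_{X/k}$ is not representable for any sufficiently large $n$.*

*Proof.* If $X$ is AF, it satisfies (A$_n$) for all $n$. Conversely, assume representability for infinitely many $n$, and let $F\subseteq X$ be finite. Its inverse image over the separable closure of $k$ is finite. Since the Hilbert functor commutes with base change, this inverse image has an affine neighbourhood by Theorem 4.2. The neighbourhood is defined over a finite extension of $k$, so $F$ has an affine neighbourhood by Lemma 1.3.

In (2), the scheme $X$ has only finitely many maximal quasi-projective open subschemes, by Benoist [B, Theorem 9]. Choosing a point outside each gives a finite set with no affine neighbourhood. Now apply (1). ∎

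**4.4 Theorem.** *Let $X$ be proper and flat over a noetherian scheme $S$. Assume one of the following.*

1. *$S$ is local and henselian, and the closed fibre is geometrically irreducible.*
2. *$S$ is regular, and $X$ is smooth over $S$ with geometrically connected fibres.*

*Then $\mathcal Hilb^n_{X/S}$ is representable if and only if* (A$_n$) *holds.*

*Proof.* Assume representability, with $n\ge2$, and let $F$ be a set of at most $n$ points in a fibre $X_s$. We may suppose that $S$ is local with closed point $s$. In case (1) we specialize the points of $F$. In case (2) we localize at $s$, since affine open sets spread out from the local ring.

If $\dim X_s=0$, then $X$ is finite over $S$ and hence affine. Otherwise put $Y=X^{n-1}$, and choose a point of $C^n(X)$ over $s$ whose projections include $F$. By Lemma 3.2 its orbit has an affine neighbourhood $W\subseteq X\times_SY$. Case (1) now follows from Lemma 4.1.

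In case (2) we use the numerical nature of ampleness, in the spirit of [B, Proposition 7]. The scheme $X\times_SY$ is regular, integral and separated, so the complement of $W$ is the support of an effective Cartier divisor $D$.

Let $\eta$ be the generic point of $Y_s$ and put $S'=\operatorname{Spec}(\mathcal O_{Y,\eta})$. We denote pull-backs to $X'=X\times_SS'$ by primes. For each $x\in F$ the open set $W$ meets $x\times_sY_s$, and therefore contains its generic point. These generic points form a subset $F'$ of the affine scheme $W'$, and $F'$ maps onto $F$.

Let $K$ be the function field of $S$. Choose a closed point $y\in Y_K$ whose residue field is separable over $K$, of degree $e$. The norm of $\mathcal O(D)|_{X_K\times y}$ is an invertible sheaf on $X_K$. As $X$ is regular, it extends to an invertible sheaf $\mathcal L$ on $X$. Put
$$\mathcal N=\mathcal L'\otimes\mathcal O(-eD').$$
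Since $Y_K$ is geometrically connected, $\mathcal N$ is algebraically trivial on the geometric generic fibre of $X'\to S'$. Let $\ell$ be a prime invertible on $S'$. By smooth and proper base change, the $\ell$-adic first Chern class of $\mathcal N$ also vanishes on the geometric closed fibre. So $\mathcal N$ has degree zero on every curve in that fibre.

By Chow's lemma in the form [C, Corollary 2.6], there is a proper birational morphism $\pi:\widetilde X\to X'$ that is an isomorphism over $W'$, with $\widetilde X$ integral and projective over $S'$. Let $\mathcal A$ be ample on $\widetilde X$. Over the affine scheme $W'$, the sheaf $\mathcal A^{-1}$ has a section vanishing at no point of $F'$. For some $m>0$ this section extends to a global section of $\mathcal A^{-1}\otimes\pi^*\mathcal O(meD')$. We have
$$\pi^*\mathcal L'^{\,m}=(\mathcal A\otimes\pi^*\mathcal N^m)\otimes(\mathcal A^{-1}\otimes\pi^*\mathcal O(meD')).$$
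The first factor is numerically equivalent to $\mathcal A$ on the closed fibre. It is thus ample on that fibre, and hence on $\widetilde X$ [EGA, III 4.7.1]. Consequently, for some $M>0$, global sections of $\pi^*\mathcal L'^{\,M}$ define an immersion of a neighbourhood of $F'$ into a projective space over $S'$.

Since $X'$ is normal and $S'$ is flat over $S$, we have
$$\Gamma(\widetilde X,\pi^*\mathcal L'^{\,M})=\Gamma(X,\mathcal L^M)\otimes_{\mathcal O_{S,s}}\mathcal O_{Y,\eta}.$$
Generators of $\Gamma(X,\mathcal L^M)$ therefore give a rational map $X\dashrightarrow\mathbf P^r_S$ whose base change is defined and quasi-finite at the points of $F'$. Hence the map itself is defined and quasi-finite on an open set containing $F$. That open set is AF by 1.1. ∎

## 5. A smooth family with new Hilbert schemes

Here we show that Theorem 3.4 reaches beyond (A$_n$), even for smooth morphisms. Condition (O$_n$) will follow from inequalities along cycles of indices, whereas (A$_3$) would require these inequalities to come from a potential. The model is Rockafellar's cyclic monotonicity [Ro]. Over a quadric cone the potential need not exist.

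**5.1 The family.** Let $k$ be a field, and put
$$A=k[a,b,c,d]/(ab-cd),\qquad S=\operatorname{Spec}(A),\qquad w=ab=cd.$$
Define units of $A_w$ by $v_{ii}=1$ and
$$v_{12}=v_{13}=v_{31}=w,\qquad v_{21}=wa^7,\qquad v_{23}=wc^7,\qquad v_{32}=w(b/c)^7.$$
Their products along the cycles of length two and three all lie in $wA$:
$$\begin{gathered}v_{12}v_{21}=w^2a^7,\qquad v_{23}v_{32}=w^2b^7,\qquad v_{13}v_{31}=w^2,\\ v_{12}v_{23}v_{31}=w^3c^7,\qquad v_{13}v_{32}v_{21}=w^3d^7.\end{gathered}\tag{5.1.1}$$

Let $x_1,x_2,x_3$ be homogeneous coordinates on $\mathbf P^2_{A_w}$, and set
$$y_{ij}=\frac{x_j}{v_{ij}x_i},\qquad U_i=\operatorname{Spec}\big(A[y_{ij}:j\ne i]\big)\cong\mathbf A^2_S.$$
The locus $w\ne0$ in $U_i$ is the standard chart $x_i\neq0$. Let $X=U_1\cup U_2\cup U_3$ be obtained by gluing each $U_i$ to $\mathbf P^2_{A_w}$ along this chart. Then $X$ is smooth over $S$.

For $i\ne j$, the ring generated by $\mathcal O(U_i)$ and $\mathcal O(U_j)$ contains $y_{ij}y_{ji}=(v_{ij}v_{ji})^{-1}$, and hence $w^{-1}$. It is therefore all of $\mathcal O(U_i\cap U_j)$, so $X$ is separated. We denote by $o_i\in U_i$ the origin of the fibre over the vertex of $S$.

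**5.2 Proposition.** *The morphism $X\to S$ satisfies* (O$_n$) *for every $n$, so all the functors $\mathcal Hilb^n_{X/S}$ are representable. Any two points of $X$ have an affine neighbourhood, but $\{o_1,o_2,o_3\}$ has none.*

*Proof.* The integral scheme $X^n$ is covered by the affine schemes $U_I=U_{i_1}\times_S\cdots\times_SU_{i_n}$ for $I\in\{1,2,3\}^n$. Let $W$ be the union of the $U_I$ over one $\mathfrak S_n$-orbit of indices. Every orbit in $X^n$ lies in such a $W$.

For $I\ne J$ in this orbit of indices, consider the rational function
$$g_{IJ}=\prod_{r=1}^n\mathrm{pr}_r^*\Big(\frac{x_{j_r}}{x_{i_r}}\Big)=\prod_{r=1}^nv_{i_rj_r}\cdot\prod_{r=1}^n\mathrm{pr}_r^*(y_{i_rj_r}).$$
Since $J$ is a permutation of $I$, the arrows $i_r\to j_r$ decompose into simple cycles, not all of length one. By (5.1.1) the product $\prod v_{i_rj_r}$ lies in $wA$, and it is a unit in $A_w$. So $g_{IJ}$ is regular on $U_I$, and its non-vanishing locus there is $U_I\cap U_J$.

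The $g_{IJ}$ satisfy the cocycle condition. They therefore define a morphism from $W$ to a projective space under which the $U_I$ are the inverse images of the standard charts. This morphism is affine, so $W$ is AF. This proves (O$_n$).

Similarly, for $i\neq j$ the mutually inverse functions $v_{ij}v_{ji}y_{ij}^2$ and $v_{ij}v_{ji}y_{ji}^2$ define an affine morphism $U_i\cup U_j\to\mathbf P^1_S$. Hence any two points have an affine neighbourhood.

Suppose that $\{o_1,o_2,o_3\}$ has an affine neighbourhood, and change base to the local ring $B$ of the vertex. The complement of the neighbourhood is the support of an effective Weil divisor $D$ on the normal scheme $X_B$. Since $B$ is local, $D$ avoids the zero section of each $U_i$. On the generic fibre $\mathbf P^2$, the divisor $D$ is defined by a form $\Phi$ of degree $m>0$. Let $\lambda_i$ be the coefficient of $x_i^m$ in $\Phi$.

Let $\mathfrak q$ be a prime of height one in $B$, with valuation $\nu$. In the factorial ring $B_{\mathfrak q}[y_{ij}:j\ne i]$, the divisor $D$ has an equation whose constant term is a unit. This equation is a scalar multiple of $\Phi/x_i^m$. Thus $\lambda_i\ne0$, and $\Phi/(\lambda_ix_i^m)$ has coefficients in $B_{\mathfrak q}$. The coefficient of $y_{ij}^m$ gives
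$$\nu(\lambda_j/\lambda_i)\ge-m\,\nu(v_{ij}).\tag{5.2.1}$$
Using this for both $(i,j)$ and $(j,i)$, we see that $\nu(\lambda_j/\lambda_i)=0$ when $w\notin\mathfrak q$.

The remaining primes are $(a,c)$, $(b,d)$, $(a,d)$, $(b,c)$. Their valuations $\nu_1,\dots,\nu_4$ take the values $(1,0,1,0)$ on $a$, $(0,1,0,1)$ on $b$, and $(1,0,0,1)$ on $c$. The class group of $B$ is $\mathbf Z$, and the four primes have classes $1,1,-1,-1$ (see [Har, Example II.6.6.1 and Exercise II.6.3]). Put
$$\gamma_r=\nu_r(\lambda_2/\lambda_1)/m,\qquad\delta_r=\nu_r(\lambda_3/\lambda_1)/m.$$
Since the divisor of $\lambda_2/\lambda_1$ has class zero, we have $\gamma_1+\gamma_2=\gamma_3+\gamma_4$.

Inequality (5.2.1) for $(1,3)$ and $(3,1)$ gives $|\delta_r|\le1$. For $(3,2)$, $(1,2)$, $(2,3)$ and $(2,1)$ it gives, respectively,
$$\gamma_1\ge\delta_1+6\ge5,\qquad\gamma_2\ge-1,\qquad\gamma_3\le\delta_3+1\le2,\qquad\gamma_4\le1.$$
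Hence $4\le\gamma_1+\gamma_2=\gamma_3+\gamma_4\le3$, which is impossible. ∎

## 6. Two pinched schemes

We end by showing that the hypotheses of Theorem 4.2 cannot be omitted, and that the bound $n\le2$ in Theorem 3.4 is exact.

Both examples are obtained by *pinching* (see [F]). Given finitely many closed points in an affine open subset of a separated scheme of finite type over a field, we replace the coordinate ring by the subring of functions whose values at these points agree under chosen identifications of the residue fields. The result is again separated and of finite type, and the original scheme is finite and surjective over it.

**6.1 Proposition.** *Let $k$ be a field that is not separably closed. There is a separated $k$-scheme $X$ of finite type such that $\mathcal Hilb^2_{X/k}$ is representable and* (A$_2$) *fails.*

*Proof.* Choose a finite Galois extension $k'/k$ with an automorphism $\sigma\ne1$. Let $Y$ be the total space of the family in 5.1, constructed over $k'$. Regard $Y$ as a $k$-scheme, and pinch $o_1$ and $o_2$ to a point $x$ by the condition $f(o_2)=\sigma(f(o_1))$. Call the result $X$. By Proposition 5.2 and Lemma 1.3, the set $\{x,o_3\}$ has no affine neighbourhood.

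We verify (O$_2$). Let $p\in X\times_kX$. If both projections of $p$ equal $x$, or neither does, then the projections have at most two inverse images in $Y$ altogether. They thus have a common affine neighbourhood $U$, and $U\times_kU$ contains the orbit.

Otherwise we may assume that only the first projection is $x$. Then $p$ has two inverse images $q_1,q_2$ in $Y\times_kY$, both with residue field $\kappa(p)$. The scheme $Y\times_kY$ is the disjoint union of its fibres over the points of $\operatorname{Spec}(k'\otimes_kk')$. The embeddings $k'\to\kappa(p)$ defined by $q_1$ and $q_2$ agree for the second factor and differ for the first. So $q_1$ and $q_2$ lie in different fibres, and the same is true of their transposes.

Each fibre therefore contains at most two points over the orbit of $p$. By Proposition 5.2, any two points of $Y\times_kY$ have an affine neighbourhood. Hence the inverse image of the orbit has an affine neighbourhood, and so does the orbit by Lemma 1.3. ∎

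**6.2 Proposition.** *There is a separated scheme $X$ of finite type over $S=\mathbf A^3_{\mathbf C}$ such that* (O$_n$) *fails for every $n\ge2$, while $\mathcal Hilb^n_{X/S}$ is representable for every $n\ge3$.*

*Proof.* Blow up the origin $0\in S$. In the exceptional plane choose a line and a smooth conic meeting in two distinct points. Apply Hironaka's construction [Har, Appendix B, Example 3.4.1], which blows up the two curves in opposite orders near the two points. We obtain a smooth variety $Y$ and a proper morphism $\rho:Y\to S$ that is an isomorphism over $S^\circ=S\setminus\{0\}$.

The components of $\rho^{-1}(0)$ are smooth complete surfaces, hence projective. They contain two disjoint irreducible complete curves whose sum is numerically trivial in $Y$. Choose closed points $a$ and $b$, one on each curve. These have no common affine neighbourhood, since its complement would be a divisor of positive degree on both curves.

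Let $Y_1,Y_2$ be two copies of $Y$, and write $u_1,u_2$ for the copies of $u\in Y$. In $S\amalg Y_1\amalg Y_2$, pinch $0,a_1,b_2$ to a point $x$, and pinch $a_2,b_1$ to a point $y$. This gives an $S$-scheme $X$ containing $S$, $Y_1$ and $Y_2$ as closed subschemes. The maximal ideal at $x$ is the direct sum of the maximal ideals of the three branches. So, near $x$, the scheme-theoretic intersection of $X_1=S\cup Y_1$ and $X_2=S\cup Y_2$ is $S$.

For $n\ge2$, the closed immersion
$$\iota:Y\to X^n,\qquad\iota(u)=(u_1,u_2,\rho(u),\dots,\rho(u))$$
maps $a$ to $(x,y,x,\dots,x)$ and $b$ to $(y,x,x,\dots,x)$. These points lie in one orbit, so (O$_n$) fails.

Let $H$ and $H'$ be as in 2.1. The fibre of $X$ over $0$ has projective components, so it is AF by Lemma 1.3. Hence the fibre $H_0$ is a scheme. Over $S^\circ$ the scheme $X$ consists of three disjoint sections. For $n\ge4$ the closed immersion $H_0\to H$ is therefore surjective, and $H$ is a scheme by Lemma 1.3.

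Let $n=3$. The ordering $(Y_1,Y_2,S)$ of the three sections defines a morphism $S^\circ\to H'$. Let $G$ be the reduced closure of its image. Then $G$ is an integral scheme that maps into $\iota(Y)$, and $H_0\amalg G\to H$ is finite and surjective. By Lemma 1.3 and Proposition 2.2, it suffices to show that the points of $G$ over any $h\in H$ all have the same image in $X^3$.

If $u\notin\{a,b\}$, then $u_1$ lies on neither $S$ nor $Y_2$. So the only distinct points of $\iota(Y)$ in a common orbit are $\iota(a)$ and $\iota(b)$. Suppose that points $g,g'\in G$ over $h$ map to these two points. The subscheme corresponding to a geometric point over $h$ then has a component $Z_x$ of length two supported at $x$.

The universal family over $G$ is flat, so it is the scheme-theoretic closure of its restriction over $S^\circ$. It therefore lies in the union of $X_1\times_SG$ and the graph of the second coordinate. At $g$ that graph passes through $y$, so $Z_x$ is contained in $X_1$. The same argument at $g'$, with the first coordinate, shows that $Z_x$ is contained in $X_2$.

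Thus $Z_x$ lies in a fibre of the section $S\subseteq X$. Such a fibre has length one, which is a contradiction. ∎
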